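\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal O}
\newcommand\EE{\mathcal E}
\newcommand\LL{\mathcal L}
\newcommand\FF{\mathcal F}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\tY{\tilde Y}
\newcommand\tX{\tilde X}
\newcommand\tE{\tilde{\mathcal E}}
\newcommand\tL{\tilde{\mathcal L}}
\newcommand\Om{\overline{\Omega}^{1}_{X}}
\newcommand\VV{\mathfrak V_Y}
\newcommand\lra{\longrightarrow}
\newcommand\sing{\operatorname{sing}}
\newcommand\reg{\operatorname{reg}}

\begin{document}

\title{A short proof of the defect formula for hypersurfaces with A-D-E singularities}
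\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rams' formulae for the Hodge numbers of the big
resolution of a threefold hypersurface with A-D-E singularities. It rests on two
short exact sequences on the blow-up of a double point, and on one inequality
between weights that is invariant under this blow-up. We also correct the list of
conditions that define the defect at an E$_8$ point.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a double cover of $\PP_3$ branched along a surface with $\mu$ nodes,
and let $\tY$ be the blow-up of $Y$ in its singular points. Clemens
\cite{Clemens} found that
\[
h^{1,1}(\tY)=1+\mu+\delta ,
\]
where the \emph{defect} $\delta$ measures the failure of the nodes to impose
independent conditions on forms of a certain degree. Analogous formulae are due
to Werner \cite{Werner} for nodal hypersurfaces in $\PP_4$, and to Cynk
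\cite{Cynk} for ample nodal hypersurfaces in smooth fourfolds with Bott-type
vanishing. Rams \cite[Thm~4.1]{Rams} extended them to A-D-E singularities and to
singular ambient varieties. The aim of this note is a short and self-contained
proof of his theorem.

Let $X$ be a projective normal Cohen-Macaulay fourfold, and let
$Y\subset\reg(X)$ be a hypersurface of $X$ with A-D-E singularities. At each
$P\in\sing(Y)$ we fix analytic coordinates in which $Y$ has an equation
\begin{equation}\label{eq-f}
f=g(x_1,x_2)+x_3^2+x_4^2+F(x_1,\dots,x_4),\qquad v(F)>1 .
\end{equation}
Here $g$ and the weights $w_1\le w_2$ of $x_1,x_2$ are taken from the table
below, the variables $x_3,x_4$ have weights $w_3=w_4=\frac12$, and $v(\cdot)$ is
the least weight of a monomial that occurs in a power series.
\begin{equation}\label{tab}
\renewcommand\arraystretch{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
 & g & (w_1,w_2) & \mu_P & \text{monomials of weight}\le 1-w_1-w_2\\ \hline
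\mathrm A_m,\ m\ge1 & x_1^{m+1}+x_2^2 & (\frac1{m+1},\frac12) & \lceil m/2\rceil
 & x_1^j,\ \ 0\le j<\lceil m/2\rceil\\ \hline
\mathrm D_m,\ m\ge4 & x_1(x_2^2+x_1^{m-2}) & (\frac1{m-1},\frac{m-2}{2m-2})
 & 2\lfloor m/2\rfloor & x_2\text{ and }x_1^j,\ \ 0\le j<\lfloor m/2\rfloor\\ \hline
\mathrm E_6 & x_1^4+x_2^3 & (\frac14,\frac13) & 4 & 1,\ x_1,\ x_2\\ \hline
\mathrm E_7 & x_1^3x_2+x_2^3 & (\frac29,\frac13) & 7 & 1,\ x_1,\ x_1^2,\ x_2\\ \hline
\mathrm E_8 & x_1^5+x_2^3 & (\frac15,\frac13) & 8 & 1,\ x_1,\ x_1^2,\ x_2\\ \hline
\end{array}
\end{equation}
The \emph{big resolution} $\tY\subset\tX$ is obtained by blowing up singular
points of $Y$ and of its strict transforms until none is left. We shall see that
the number of centers is $\mu_Y:=\sum_P\mu_P$. Let $\VV$ be the space of sections
$H\in H^0(\OO_X(2Y+K_X))$ that satisfy
\begin{equation}\label{eq-star}
v(H)>1-w_1-w_2
\end{equation}
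at every $P\in\sing(Y)$. In other words, the Taylor series of $H$ contains no
monomial from the last column of \eqref{tab}. The \emph{defect} of $Y$ is
\begin{equation}\label{eq-def}
\delta_Y:=\dim\VV-h^0(\OO_X(2Y+K_X))+\mu_Y .
\end{equation}
Write $\Om$ for the direct image of $\Omega^1_{\reg(X)}$ on $X$. The hypotheses
of \cite{Rams} are
\begin{description}
\item[{[A1]}] $H^i(\OO_X(-Y))=0$ for $i\le3$, and $H^i(\OO_X(-2Y))=0$ for $i\le2$;
\item[{[A2]}] $H^2(\Om)=0$;
\item[{[A3]}] $H^i(\Om(-Y))=0$ for $i=1,2,3$.
\end{description}
Under these hypotheses Thm~\ref{main} gives
\[
h^{1,1}(\tY)=h^1(\Om)+\mu_Y+\delta_Y+h^3(\OO_X(-2Y)),
\]
together with a formula for $h^{1,2}(\tY)$.

The integer \eqref{eq-def} is the defect of \cite[Def.~3.1]{Rams}, see
Remark~\ref{rem-def}. The last column of \eqref{tab} agrees with the explicit
conditions in the introduction and in Lemma~3.3 of \cite{Rams}, with one
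exception. At an E$_8$ point these also require
$\partial^3H/\partial x_1^3(P)=0$. This condition has to be dropped, as
Example~\ref{ex-e8} shows.

The proof in \cite{Rams} follows several sheaves through the blow-ups of the
singular fourfold $X$ by means of Leray spectral sequences. The local conditions
are then found type by type, by computing with Taylor coefficients; this is
written out for D$_m$. Cynk and Rams \cite{CR} later weakened the hypotheses by
using logarithmic $3$-forms. They too work with spectral sequences on the
blow-ups of $X$, and they refer to \cite{Rams} for the local conditions.

We keep the conormal sequence used in \cite{Cynk}, \cite{Rams}, and simplify the
two other steps. In Sect.~\ref{sec-prel} we restrict to $Y$ \emph{before} blowing
up. Only two vector bundles remain, and a blow-up modifies each of them by the
structure sheaf of a quadric. No vanishing hypothesis is needed for this, and the
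singularities of $X$ play no role. In Sect.~\ref{sec-def} we use that
\eqref{eq-star} says that the form $H\,dx_1\wedge\dots\wedge dx_4/f^2$ has
positive weight. A blow-up changes neither the form nor its weight, so the local
conditions need to be computed only for A$_1$, A$_2$ and D$_4$.
Sect.~\ref{sec-hodge} combines the two steps.

Several ingredients are known. The description of logarithmic forms in the proof
of Lemma~\ref{lem-blow}.b is the version for $1$-forms of an identity used in
\cite[proof of Lemma~3.1]{CR}. The chains of singularities in
Lemma~\ref{lem-chain} are classical, see e.g.\ \cite{DR}. Expressing adjoint
conditions by weights is an old idea \cite{MT}, and the weight $2-\sum w_i$ also
governs the Hodge-theoretic computations of Dimca \cite{Dimca} and of Hulek and
Kloosterman \cite{HK} in weighted projective spaces. No result of these papers is
used below.

\vspace{1ex}
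\noindent
\emph{Notations and conventions:} We work over $\CC$ and put
$h^{p,q}=h^q(\Omega^p)$. A node is an A$_1$ point. Since $Y\subset\reg(X)$, the
divisor $Y$ is Cartier. The dualizing sheaf of $X$ is $\OO_X(K_X)$, so Serre
duality \cite[Cor.~III.7.7]{Hart} reads
$h^i(\OO_X(-kY))=h^{4-i}(\OO_X(kY+K_X))$.

\section{Technical preliminaries}\label{sec-prel}

In this section $Y\subset\reg(X)$ is any hypersurface of $X$ with isolated double
points. It is normal, and it carries the vector bundles
\[
\EE:=\Omega^1_X|_Y,\qquad \LL:=\OO_X(2Y+K_X)|_Y .
\]
Let $\sigma:X'\to X$ be the blow-up of one point $P\in\sing(Y)$, with exceptional
divisor $E\cong\PP_3$. Let $Y'$ be the strict transform of $Y$, and let
$\EE',\LL'$ be the corresponding bundles on $Y'$. The map $Y'\to Y$ is also
denoted by $\sigma$. Its exceptional divisor $Q:=E|_{Y'}$ is a quadric in $E$,
possibly reducible, and $\OO_Q(Q)=\OO_Q(-1)$. From $\sigma^*Y=Y'+2E$ and
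$K_{X'}\sim\sigma^*K_X+3E$ we get
\begin{equation}\label{eq-adj}
2Y'+K_{X'}\sim\sigma^*(2Y+K_X)-E .
\end{equation}

\begin{lem}\label{lem-blow}
a) $h^i(\OO_{Y'})=h^i(\OO_Y)$ for all $i$.

\noindent
b) $h^1(\EE')=h^1(\EE)+1$, and $h^i(\EE')=h^i(\EE)$ for $i\ne1$.

\noindent
c) $H^0(\LL')$ is the space of sections of $\LL$ that vanish at $P$. Moreover,
\[
h^0(\LL')-h^1(\LL')=h^0(\LL)-h^1(\LL)-1\quad\text{and}\quad h^2(\LL')=h^2(\LL).
\]
\end{lem}

\begin{proof}
As $Q$ is a quadric in $\PP_3$, we have $h^0(\OO_Q)=1$, $h^0(\OO_Q(-1))=0$, and
$H^i(\OO_Q(k))=0$ for $i>0$, $k\ge-1$. The infinitesimal neighbourhoods of the
fiber $Q$ have structure sheaves filtered by the $\OO_Q(k)$ with $k\ge0$. Thus
$R^i\sigma_*\OO_{Y'}=0$ for $i>0$, by the theorem on formal functions
\cite[Thm~III.11.1]{Hart}, and $\sigma_*\OO_{Y'}=\OO_Y$ by normality. For a vector
bundle $\FF$ on $Y$ we obtain natural isomorphisms
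\begin{equation}\label{eq-iso}
H^i(Y,\FF)\cong H^i(Y',\sigma^*\FF)\cong H^i(Y',\sigma^*\FF(Q)).
\end{equation}
The first comes from the projection formula. The second holds because
$\sigma^*\FF(Q)|_Q$ is a sum of copies of $\OO_Q(-1)$, which has no cohomology.
This proves a).

b) In a chart $x_1=t$, $x_i=ty_i$ of the blow-up we have $dx_1/t=dt/t$ and
$dx_i/t=dy_i+y_i\,dt/t$. Hence $\sigma^*\Omega^1_X(E)=\Omega^1_{X'}(\log E)$ near
$Y'$, and this bundle contains $\Omega^1_{X'}$ with quotient $\OO_E$. Restriction
to $Y'$ gives the exact sequence
\[
0\lra\EE'\lra\sigma^*\EE(Q)\lra\OO_Q\lra0 ;
\]
the first map is injective because it is an isomorphism of bundles off $Q$. By
\eqref{eq-iso} every global section of $\sigma^*\EE(Q)$ comes from $\sigma^*\EE$,
so it vanishes along $Q$ and maps to zero in $H^0(\OO_Q)=\CC$. Now b) follows from
the cohomology sequence and \eqref{eq-iso}.

c) By \eqref{eq-adj} we have the exact sequence
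\[
0\lra\LL'\lra\sigma^*\LL\lra\OO_Q\lra0 ,
\]
and the induced map $H^0(\LL)\to H^0(\OO_Q)=\CC$ is evaluation at $P$. The
cohomology sequence and \eqref{eq-iso} give c).
\end{proof}

\section{Defect and weights}\label{sec-def}

From now on $Y$ has A-D-E singularities. We keep the notation of
Sect.~\ref{sec-prel} and assume that $Y$ is given near $P$ by \eqref{eq-f}. We use
$(x_1:\dots:x_4)$ as homogeneous coordinates on $E$. Let $\Lambda\subset E$ be the
line $x_3=x_4=0$, and let $P':=(1:0:0:0)$.

\begin{lem}\label{lem-chain}
a) If $P$ is of type $\mathrm A_1$ or $\mathrm A_2$, then $Y'$ is smooth along
$Q$. If $P$ is of type $\mathrm D_4$, then the singular points of $Y'$ on $Q$ are
three nodes on $\Lambda$. In all other cases they are the point $P'$ and, for
$\mathrm D_m$ only, one node on $\Lambda$.

\noindent
b) In these other cases $Y'$ has an equation of the form \eqref{eq-f} at $P'$, of
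the type given by
\[
\mathrm A_m\to\mathrm A_{m-2},\quad \mathrm D_m\to\mathrm D_{m-2},\quad
\mathrm E_6\to\mathrm A_5,\quad \mathrm E_7\to\mathrm D_6,\quad
\mathrm E_8\to\mathrm E_7\qquad(\mathrm D_3:=\mathrm A_3).
\]
Its coordinates can be chosen so that a germ $H$ with $H(P)=0$ satisfies
\eqref{eq-star} at $P$ if and only if $\sigma^*H/x_1$ satisfies \eqref{eq-star} at
$P'$.
\end{lem}

\begin{proof}
a) All weights are at most $\frac12$, so $F$ has no terms of degree $\le2$. Write
$f=f_2+f_3+\cdots$ with $f_k$ homogeneous of degree $k$. In a chart where $E$ is
$t=0$, the equation of $Y'$ is $f_2+tf_3+t^2f_4+\cdots$, with the $f_k$
dehomogenized. So the singular points of $Y'$ on $Q$ are the singular points of
the quadric $f_2=0$ at which $f_3$ vanishes.

For A$_1$ the quadric is smooth. For A$_m$, $m\ge2$, it is a cone with vertex
$P'$, and $x_1^3$ occurs in $f$ only if $m=2$. For D$_m$ and E$_m$ we have
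$f_2=x_3^2+x_4^2$, which is singular along $\Lambda$. Since $f$ has no terms of
weight $<1$, the cubic $f_3|_\Lambda$ equals
\[
x_1(x_1^2+x_2^2)\ \text{ for D}_4,\qquad
x_2^2(x_1+cx_2)\ \text{ for D}_m,\ m\ge5,\qquad
x_2^3\ \text{ for E}_m ,
\]
where $c\in\CC$. At a simple zero of this cubic, the equation of $Y'$ has
quadratic part $y_3^2+y_4^2+t\ell$, where $y_3,y_4$ are the dehomogenized
$x_3,x_4$ and the linear form $\ell$ is independent of $t,y_3,y_4$. Such a point
is a node.

b) Here $w_1<w_2$. We give the coordinates $x=x_1$ and $y_i=x_i/x_1$ ($i=2,3,4$)
at $P'$ the positive weights $w_1$ and $w_i-w_1$. Then $\sigma^*$ sends distinct
monomials to distinct monomials of the same weight, so it preserves $v$. The
equation $\sigma^*f/x^2$ of $Y'$ therefore has the lowest part $g'+y_3^2+y_4^2$,
of weight $1-2w_1$. Writing $y=y_2$, we find that $g'=g(x,xy)/x^2$ is
\[
\renewcommand\arraystretch{1.3}
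\begin{array}{ll@{\qquad\qquad}ll}
\mathrm A_m: & x^{m-1}+y^2, &
\mathrm D_5: & (x+\frac12y^2)^2-\frac14y^4,\\
\mathrm D_m,\ m\ge6: & x(y^2+x^{m-4}), &
\mathrm E_6: & (x+\frac12y^3)^2-\frac14y^6,\\
\mathrm E_8: & x^3+xy^3, &
\mathrm E_7: & y\bigl((x+\frac12y^2)^2-\frac14y^4\bigr).
\end{array}
\]
In the right column we take $x+\frac12y^2$, resp.\ $x+\frac12y^3$, as a coordinate
in place of $x$. This change is weighted homogeneous, so it preserves $v$. Up to
scaling and interchanging the two variables, $g'$ is now the polynomial from
\eqref{tab} of the asserted type. Hence we have an equation of the form
\eqref{eq-f} at $P'$, whose weights $w_i'$ and order $v'$ are the present ones
divided by $1-2w_1$. In particular $w_1'+w_2'=w_2/(1-2w_1)$, and
\[
v'(\sigma^*H/x_1)-(1-w_1'-w_2')
=\frac{v(H)-w_1-(1-2w_1-w_2)}{1-2w_1}
=\frac{v(H)-(1-w_1-w_2)}{1-2w_1}.\qedhere
\]
\end{proof}

By induction on $m$, Lemma~\ref{lem-chain} shows that the big resolution exists,
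that all its centers are A-D-E points, and that the number of centers over $P$ is
the integer $\mu_P$ of \eqref{tab}. Blow-ups of distinct points commute, so we may
regard $\tY\to Y$ as a sequence of $\mu_Y$ blow-ups of single points.

\begin{defn}
A function germ $H$ on $X$ at $P$ is \emph{adjoint at $P$} if $H(P)=0$ and
$\sigma^*H/t$ is adjoint at every singular point of $Y'$ on $Q$. Here $t$ is a
local equation of $E$.
\end{defn}

This recursive condition depends only on $H|_Y$ and is not affected by units. So
it makes sense for sections of $\OO_X(2Y+K_X)$ and of $\LL$.

\begin{lem}\label{lem-weight}
A germ $H$ is adjoint at $P$ if and only if it satisfies \eqref{eq-star}.
\end{lem}

\begin{proof}
We use induction on $m$. Both conditions imply $H(P)=0$, so we assume this. For
A$_1$ and A$_2$ both conditions then hold, because $Y'$ is smooth along $Q$ and
$1-w_1-w_2<w_1$. In particular, to be adjoint at a node means to vanish there.

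The restriction of $\sigma^*H/t$ to $E$ is the linear part of $H$. Thus for D$_4$
the germ $H$ is adjoint if and only if its linear part vanishes at three points of
$\Lambda$, that is, on $\Lambda$. This is \eqref{eq-star}, since
$w_1=w_2=1-w_1-w_2=\frac13$.

In all other cases, by Lemma~\ref{lem-chain}.b and induction, \eqref{eq-star}
holds if and only if $\sigma^*H/x_1$ is adjoint at $P'$. It remains to see that,
for D$_m$, the inequality also implies the condition at the additional node. But
here $w_1<w_2=1-w_1-w_2$, so \eqref{eq-star} forces the linear part of $H$ to
vanish on $\Lambda$.
\end{proof}

\begin{remark}\label{rem-def}
Let $Y=Y^0,\dots,Y^n=\tY$, with $Y^j\subset X^j$, be obtained by blowing up the
whole singular locus at each step, and put $D_j:=2Y^j+K_{X^j}$. In
\cite[Def.~3.1]{Rams} the defect is defined as
\[
\sum_{j=0}^{n-1}\Bigl(h^0\bigl(\OO(D_j)\otimes\mathcal I_{\sing(Y^j)}\bigr)
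-h^0(\OO(D_j))+\#\sing(Y^j)\Bigr).
\]
By \eqref{eq-adj}, the sections of $\OO(D_j)$ that vanish on $\sing(Y^j)$ are the
sections of $\OO(D_{j+1})$. So the sum equals
$h^0(\OO(D_n))-h^0(\OO(D_0))+\mu_Y$, and $H^0(\OO(D_n))$ is the space of
sections of $\OO(D_0)$ that are adjoint at all singular points. This space is
$\VV$ by Lemma~\ref{lem-weight}, so the sum is \eqref{eq-def}.
\end{remark}

\section{Hodge numbers of big resolutions}\label{sec-hodge}

\begin{thm}[{\cite[Thm~4.1]{Rams}}]\label{main}
Let $X$ be a projective normal Cohen-Macaulay fourfold, let $Y$ be a hypersurface
of $X$ with A-D-E singularities that does not meet $\sing(X)$, and let $\tY$ be
its big resolution. If \textup{[A1]}, \textup{[A2]}, \textup{[A3]} hold, then
\begin{align*}
h^{1,1}(\tY)&=h^1(\Om)+\mu_Y+\delta_Y+h^3(\OO_X(-2Y)),\\
h^{1,2}(\tY)&=h^0(\OO_X(2Y+K_X))-h^0(\OO_X(Y+K_X))+h^4(\Om)-h^3(\Om)\\
&\qquad-h^4(\Om(-Y))-\mu_Y+\delta_Y+h^2(\OO_X).
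\end{align*}
\end{thm}

\noindent
In \cite{Rams} the second formula is stated for $h^2(\OO_X)=0$. The additional
term appears in \cite{CR}.

\begin{proof}
The sheaves $\FF=\OO_X$, $\Om$, $\OO_X(2Y+K_X)$ are locally free near $Y$, so each
gives an exact sequence $0\to\FF(-Y)\to\FF\to\FF|_Y\to0$. By Serre duality, [A1]
says that $H^i(\OO_X(Y+K_X))=0$ for $i\ge1$ and $H^i(\OO_X(2Y+K_X))=0$ for
$i\ge2$. With [A1]--[A3], the three cohomology sequences yield
$h^2(\OO_Y)=h^2(\OO_X)$ and
\begin{gather}
h^1(\EE)=h^1(\Om),\quad h^2(\EE)=0,\quad
h^3(\EE)=h^3(\Om)+h^4(\Om(-Y))-h^4(\Om),\label{eq-E}\\
h^0(\LL)=h^0(\OO_X(2Y+K_X))-h^0(\OO_X(Y+K_X)),\quad
h^1(\LL)=h^3(\OO_X(-2Y)),\quad h^2(\LL)=0.\label{eq-L}
\end{gather}
Moreover, the restriction map $H^0(\OO_X(2Y+K_X))\to H^0(\LL)$ is onto.

Let $\tE,\tL$ be the bundles of Sect.~\ref{sec-prel} for $\tY\subset\tX$. We apply
Lemma~\ref{lem-blow} to each of the $\mu_Y$ blow-ups. By its part c), $H^0(\tL)$
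is the space of sections of $\LL$ that are adjoint at all singular points. By
Lemma~\ref{lem-weight}, the preimage of this space under the restriction map is
$\VV$. So its codimension in $H^0(\LL)$ is $\mu_Y-\delta_Y$, by \eqref{eq-def}.
Thus Lemma~\ref{lem-blow} gives $h^2(\OO_{\tY})=h^2(\OO_X)$ and
\begin{equation}\label{eq-tilde}
\begin{aligned}
h^1(\tE)&=h^1(\EE)+\mu_Y, & h^2(\tE)&=0, & h^3(\tE)&=h^3(\EE),\\
h^0(\tL)&=h^0(\LL)-\mu_Y+\delta_Y,\quad & h^1(\tL)&=h^1(\LL)+\delta_Y,\quad
& h^2(\tL)&=0 .
\end{aligned}
\end{equation}

Finally, consider the conormal sequence of the smooth threefold $\tY$:
\[
0\lra\OO_{\tY}(-\tY)\lra\tE\lra\Omega^1_{\tY}\lra0 .
\]
By adjunction and Serre duality, $H^i(\OO_{\tY}(-\tY))\cong H^{3-i}(\tL)^*$. Since
$h^2(\tL)=h^2(\tE)=0$, we get the exact sequences
\begin{gather*}
0\lra H^1(\tE)\lra H^1(\Omega^1_{\tY})\lra H^1(\tL)^*\lra0,\\
0\lra H^2(\Omega^1_{\tY})\lra H^0(\tL)^*\lra H^3(\tE)\lra
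H^3(\Omega^1_{\tY})\lra0 .
\end{gather*}
Serre duality and Hodge symmetry give
$h^3(\Omega^1_{\tY})=h^2(\OO_{\tY})=h^2(\OO_X)$. Therefore
\[
h^{1,1}(\tY)=h^1(\tE)+h^1(\tL),\qquad
h^{1,2}(\tY)=h^0(\tL)-h^3(\tE)+h^2(\OO_X).
\]
Substituting \eqref{eq-tilde}, \eqref{eq-E} and \eqref{eq-L} completes the proof.
\end{proof}

We end with the example announced in the introduction.

\begin{exmp}\label{ex-e8}
For general $a,b,c\in\CC$ let $Y\subset\PP_4$ be the quintic
\[
x_1^5+x_0^2x_2^3+x_0^3(x_3^2+x_4^2)+ax_2^5+bx_3^5+cx_4^5=0 .
\]
By Bertini's theorem its only singularity is the E$_8$ point $P=(1:0:0:0:0)$, and
[A1]--[A3] hold by Bott's formulae. We have $\mu_Y=8$, and \eqref{eq-star} imposes
four independent conditions on quintics. So $\delta_Y=4$, and Thm~\ref{main} gives
\[
h^{1,1}(\tY)=13,\qquad h^{1,2}(\tY)=97 .
\]
With the fifth condition $\partial^3H/\partial x_1^3(P)=0$, the formula would give
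$h^{1,1}(\tY)=12$. One sees directly that this is impossible. The centers of the
big resolution are points of type E$_8$, E$_7$, D$_6$, D$_4$, for which $Q$ is a
pair of planes, and four nodes. So $\tY$ contains twelve exceptional prime
divisors. Their classes and the pull-back of the hyperplane class are linearly
independent, whence $h^{1,1}(\tY)\ge13$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{Clemens} C.~H.~Clemens, \emph{Double solids.} Adv. in Math.
\textbf{47} (1983), 107--230.

\bibitem{Cynk} S.~Cynk, \emph{Defect of a nodal hypersurface.} Manuscripta Math.
\textbf{104} (2001), 325--331.

\bibitem{CR} S.~Cynk, S.~Rams, \emph{Defect via differential forms with
logarithmic poles.} Math. Nachr. \textbf{284} (2011); arXiv:0909.4655.

\bibitem{DR} D.~I.~Dais, M.~Roczen, \emph{On the string-theoretic Euler numbers of
3-dimensional A-D-E singularities.} Adv. Geom. \textbf{1} (2001), 373--426.

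\bibitem{Dimca} A.~Dimca, \emph{Betti numbers of hypersurfaces and defects of
linear systems.} Duke Math. J. \textbf{60} (1990), 285--298.

\bibitem{Hart} R.~Hartshorne, \emph{Algebraic geometry.} Graduate Texts in Math.
\textbf{52}, Springer, 1977.

\bibitem{HK} K.~Hulek, R.~Kloosterman, \emph{Calculating the Mordell-Weil rank of
elliptic threefolds and the cohomology of singular hypersurfaces.} Ann. Inst.
Fourier \textbf{61} (2011); arXiv:0806.2025.

\bibitem{MT} M.~Merle, B.~Teissier, \emph{Conditions d'adjonction, d'apr\`es
Du Val.} In: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in
Math. \textbf{777}, Springer, 1980.

\bibitem{Rams} S.~Rams, \emph{Defect and Hodge numbers of hypersurfaces.}
Adv. Geom. \textbf{8} (2008); arXiv:math/0702114. All references are to the arXiv
version.

\bibitem{Werner} J.~Werner, \emph{Kleine Aufl\"osungen spezieller
dreidimensionaler Variet\"aten.} Bonner Math. Schriften \textbf{186}, 1987.

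\end{thebibliography}

\end{document}
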